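\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\thr}{\mathrm{THR}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\bb}{\bar b}

\title{Secretaries with Stochastic Departures:\\ The Exact Cost of a Single Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary problem with stochastic departures, $n$ candidates arrive and leave at random times, and the decision on a candidate is due only when she leaves. The aim is to hire the best one. Kesselheim, Psomas and Vardi showed that, for continuous arrival distributions and independent waiting times, a policy with one time threshold loses $o(1)$ in success probability against the optimal policy.

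We determine the worst-case loss exactly, for every $n$. It equals $\binom{2j}{j}2^{-2j-1}$ with $j=\lfloor n/2\rfloor$, which is asymptotic to $1/\sqrt{2\pi n}$. The threshold is explicit and does not depend on $n$. The bound needs no assumption on the joint distribution of a candidate's arrival and departure times. We also show that for uniform arrivals, with any independent waiting time, the loss is $O(1/n)$, and that this order is optimal.
\end{abstract}

\section{Introduction}

An employer rarely has to answer a candidate at the end of the interview. Kesselheim, Psomas and Vardi~\cite{KPV} model this by the \emph{stochastic departure secretary problem}. Each of $n$ ranked candidates draws an arrival time $A\in[0,1]$ and an independent waiting time $L$, and leaves at time $D=\min\{A+L,1\}$. The employer can compare all candidates who have arrived, may hire a candidate as she leaves, and succeeds if the one candidate hired is the best of all.

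Two theorems are proved in~\cite{KPV}. The first says that an optimal policy needs only the time $t$ and the number $K_t$ of arrivals so far, although in general it needs both. The second says that $K_t$ can be dropped in the limit: for each continuous arrival distribution and each waiting distribution, there is a time threshold whose loss against the optimal policy tends to zero as $n\to\infty$. That threshold is defined through a limit of optimal values. The proof uses Dini's theorem, and gives no bound for any particular $n$. We ask how much a single threshold really loses.

\subsection{Main results}

We let $(A,D)$ have any distribution with $A\le D$. Thus arrivals may have point masses, and the waiting time may depend on the arrival time. Let $\cA$ be the distribution function of $A$, let $\opt_n$ be the optimal success probability, and put
\[
\beta_n=\binom{2j}{j}2^{-2j-1},\qquad j=\lfloor n/2\rfloor .
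\]
Then $\beta_n\sim1/\sqrt{2\pi n}$, and $\beta_n\le 1/\sqrt{2\pi(n-1)}$ for $n\ge2$.

Definition~\ref{def:thr} attaches to each distribution two explicit numbers, $\theta\in[1/e,1/2]$ and $V$. The \emph{threshold policy} hires the first candidate who leaves at a time $t$ with $\cA(t)>\theta$ while being the best so far. We write $\thr_n$ for its success probability.

\begin{theorem}\label{thm:main}
For every distribution of $(A,D)$ and every $n\ge2$,
\[
V\le \thr_n\le\opt_n\le V+\beta_n .
\]
For every $n\ge1$, the maximum of $\opt_n-\thr_n$ over all distributions is exactly $\beta_n$. One instance, with continuous arrivals and a constant waiting time, attains it for all $n$.
\end{theorem}

In that instance, even a threshold tuned to $n$ loses at least $\beta_n-2^{-n}$. The theorem also shows that $V=\lim_n\opt_n$. So no policy can guarantee more than $V$ for all $n$, and the threshold policy guarantees $V$ without knowing $n$.

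\subsection{Techniques}

The optimal policy gains by reacting to the fluctuations of $K_t$, and it may have many opportunities to do so. Our first step shows that these gains do not accumulate. We write both $\opt_n$ and $V$ as expectations over the departure time of a single candidate. A maximum principle then bounds their difference by the expected gain from one decision, taken at a fixed time $t$ with $\cA(t)\ge\theta$.

The second step bounds this gain. In the recursion for the optimal policy, an upper bound on the value of rejecting now follows from lower bounds on the value of rejecting later. We take these lower bounds from the policy that hires at its next opportunity. Its success probability can be written in terms of a martingale of the arrival process. Stopping the martingale by the median arrival time removes the distribution from the problem and leaves an inequality between binomial probabilities. The cases $n\le 9$ need a finer estimate, which is in the appendix.

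\subsection{Case study: uniform and Poisson arrivals}

In the worst instance, half of the candidates leave during a pause in the arrivals. If departures are spread out among the arrivals, the loss is of smaller order.

\begin{theorem}\label{thm:smooth}
Suppose that the distribution of $\cA(D)$ has a density bounded by $M$ on $[0,1)$; a point mass at $1$ is allowed. Then for every $n\geq 1$,
\[
\opt_n-\thr_n\le\opt_n-V\le 19M/n .
\]
For uniform arrivals and any independent waiting time one can take $M=1$, and the order $1/n$ cannot be improved for this class.
\end{theorem}

It follows that under Poisson arrivals of rate $\nu$ the loss is at most $38/\nu$. The previous bound was $o(1)$ as $\nu\to\infty$~\cite{KPV}.

\subsection{Related work}

The closest work is~\cite{KPV}, whose Theorem~2 (in the arXiv numbering) we strengthen. We know of no earlier rate of convergence for general distributions in this model. We reuse two simulation arguments of~\cite{KPV} in Lemma~\ref{lem:mono}. As in that paper, the threshold sits where the limiting values of accepting and rejecting meet.

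For immediate departures, the inequality $\thr_n\ge V$ is the $1/e$-law of Bruss~\cite{Bruss84}, and our equation for $\theta$ is an analogue of his odds theorem~\cite{Bruss00}. In that case $\opt_n=1/e+(1-1/e)/(2n)+O(n^{-2})$. See Gilbert and Mosteller~\cite{GM}, and Grau Ribas and S\'anchez Gal\'an~\cite{GS} for a proof that also covers several selections. Ho and Krishnan~\cite{HK} study a sliding window holding a fixed number of candidates, and Hsiau and Yang~\cite{HY} study interviews in groups of given sizes. In those two models the number of candidates seen at each decision is deterministic, so the loss studied here does not arise.

We couple all $n$ through the infinite model of Gianini and Samuels~\cite{GiS}. The proof of Lemma~\ref{lem:opt} is a duality argument in the spirit of Buchbinder, Jain and Singh~\cite{BJS}.

\section{Model}

The $n$ candidates are totally ordered by quality. Independently of this order they draw i.i.d.\ pairs $(A_i,D_i)$ of real numbers with $A_i\le D_i$. At time $t$ a policy knows the relative ranks of the $K_t$ candidates with $A_i\le t$, and all arrivals and departures so far. It also knows $n$ and the distribution, and it may randomize. Our upper bounds hold even if each candidate reveals on arrival her departure time and a further \emph{mark}, as long as the triples are i.i.d.\ and independent of the order.

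A candidate \emph{makes an offer} at her departure if no better candidate has arrived by then. If two candidates make offers, the better one arrives after the worse one has left. Hence offers come at distinct times and in increasing order of quality, and the last one is made by the best candidate. Hiring a candidate who makes no offer is a sure failure, so we only consider policies that accept offers.

\paragraph{Change of clock.}
Replace $(A,D)$ by $(\tilde A,\tilde D)$, where $\tilde D=\cA(D)$ and $\tilde A$ is drawn uniformly from $[\cA(A-),\cA(A)]$. Then $\tilde A$ is uniform on $[0,1]$ and $\tilde A\le\tilde D$. For $i\ne i'$, the event $A_{i'}\le D_i$ implies $\tilde A_{i'}\le\tilde D_i$. Both events have probability $\cA(D_i)$ given $D_i$, so they agree almost surely. The offers, and the set of candidates seen at each offer, are therefore unchanged.

Any policy can be run on the new clock if the old pair is kept as a mark. The optimal policy found below ignores marks and can be run on the old clock. So from now on we assume that
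\[
A\text{ is uniform on }[0,1]\quad\text{and}\quad A\le D\le1 .
\]

\begin{observation}\label{obs:state}
Condition on the history up to an offer at time $t$ with $K_t=k$. The other $n-k$ candidates have i.i.d.\ pairs, distributed as $(A,D)$ given $A>t$. Independently of these pairs, the order of all candidates is uniform among the orders consistent with the observed one. In particular, accepting succeeds with probability $k/n$.
\end{observation}

Indeed, such a history constrains the other candidates only by requiring that they arrive after $t$.

\paragraph{Notation.}
Let $N=n-1$. Let $B_u$ count the points in $[0,u]$ among $N$ independent uniform points of $[0,1]$, drawn independently of $(A,D)$. We write $b_u$ and $F_u$ for the mass function and the distribution function of $\Bin(N,u)$. The symbols $\bar B_u,\bb_u,\bar F_u$ refer to $N-1$ points. Falling factorials are written $(x)_r$, and $\E[X;E]$ means $\E[X\mathbf 1_E]$. We often use
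\begin{equation}\label{eq:bias}
\frac kn\Pr[K_t=k]=t\,b_t(k-1),\qquad \frac{n-k}n\Pr[K_t=k]=(1-t)\,b_t(k).
\end{equation}
For example, these identities give
\begin{equation}\label{eq:beta}
\E\Big(1-\frac{2K_{1/2}}n\Big)^+=\frac12\sum_k\big(b_{1/2}(k)-b_{1/2}(k-1)\big)^+=\frac12\max_k b_{1/2}(k)=\beta_n .
\end{equation}

\section{The Optimal Stopping Rule}

Set $R(t,n)=0$ and $R(1,k)=0$. For $0<t<1$ and $0\le k\le N$, let
\begin{equation}\label{eq:rec}
R(t,k)=\frac{n-k}{n}\,Q(t,k),\qquad Q(t,k)=\E\big[\varphi(D,1+B_D)\mid A>t,\ B_t=k\big],
\end{equation}
where $\varphi(s,k)=\big(1-nR(s,k)/k\big)^+$ for $k\ge1$. Since $1+B_D\ge k+1$ in~\eqref{eq:rec}, this defines $R$ by downward induction on $k$.

\begin{lemma}\label{lem:opt}
The optimal success probability after rejecting an offer at time $t$ with $K_t=k$ is $R(t,k)$. It is optimal to accept the first offer with $R(t,K_t)<K_t/n$, and
\[
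\opt_n=\E\,\varphi(D,1+B_D).
\]
\end{lemma}

\begin{proof}
Give an offer at time $s$ with $K_s=k$ the weight
\[
z(s,k)=\tfrac kn\varphi(s,k)=\big(\tfrac kn-R(s,k)\big)^+ .
\]
Condition on a history up to $t$ with $K_t=k$, and take one of the $n-k$ future candidates, with pair $(A,D)$. Given all the pairs, she makes an offer with probability $1/K_D$. Moreover $K_D$ is distributed as $1+B_D$ given $B_t=k$. Her expected weight is thus $Q(t,k)/n$, and the expected total weight of the offers of all future candidates is $R(t,k)$. In the same way, the expected total weight of all offers is $\E\,\varphi(D,1+B_D)$.

Accepting an offer succeeds with probability $k/n\le z(t,k)+R(t,k)$. The right side is the conditional expected weight of this offer and all later ones. So no policy succeeds with probability above the expected total weight. The policy that accepts the first offer of positive weight attains this bound: the inequality is then an equality, and all earlier weights vanish. The same argument applies to the offers that follow a rejection.
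\end{proof}

The first two parts of the next lemma are proved in~\cite{KPV} for independent waiting times. We include the arguments, which do not use independence.

\begin{lemma}\label{lem:mono}
\textup{(a)} $R(t,k)/k$ is non-increasing in $k\ge1$. Hence $\varphi(t,k)$ and $Q(t,k)$ are non-decreasing in $k$.
\textup{(b)} $\opt_{n+1}\le\opt_n$.
\textup{(c)} Replacing $D$ by $\max\{D,d\}$, for a constant $d\le 1$, does not decrease $\opt_n$.
\end{lemma}

\begin{proof}
(a) After a rejection in state $(t,k)$, pick one of the $n-k$ future arrivals uniformly at random. Run the optimal policy for state $(t,k+1)$, pretending that she has already arrived and is worse than the best of the first $k$. She is indeed worse with probability $k/(k+1)$. Given this event, by symmetry, the simulated offers and counts have the distribution they would have from state $(t,k+1)$. Thus $R(t,k)\ge\frac k{k+1}R(t,k+1)$. The claim on $Q$ follows because $B_D$, given $B_t=k$, is stochastically increasing in $k$.

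(b) Simulate an additional candidate who is worse than all others.

(c) Keep the old departure time as a mark, simulate the old policy, and hire its choice when she actually leaves. By Lemma~\ref{lem:opt}, marks do not change the optimal value.
\end{proof}

\section{The Threshold Policy}

Consider infinitely many candidates $1,2,\dots$, listed from the best downwards, with i.i.d.\ pairs. Whether candidate $r$ makes an offer depends only on candidates $1,\dots,r$. The first $n$ of them form the $n$-candidate problem. For $0<t\le1$, let
\[
p_r(t)=\Pr[\,1,\dots,r\text{ all arrive after }t\text{, and none of }2,\dots,r\text{ makes an offer}\,],\qquad
\lambda(t)=\sum_{r\ge1}p_r(t).
\]
Clearly
\begin{equation}\label{eq:p}
p_1(t)=1-t,\qquad p_{r+1}(t)\le(1-t)\,p_r(t).
\end{equation}

\begin{definition}\label{def:thr}
The threshold $\theta$ is the solution of $\lambda(\theta)=1$, and $V=\E\,(1-\lambda(D))^+$.
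\end{definition}

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item[\textup{(a)}] The function $\lambda$ is continuous, $\lambda(t)\le(1-t)/t$, and $\lambda(t)-\lambda(s)\ge\ln(s/t)$ for $t\le s$. Hence $\theta$ exists, is unique, and lies in $[1/e,1/2]$.
\item[\textup{(b)}] If $\theta\le t\le1/2$ and $s\ge t$, then $\lambda(s)\le(1-s)/(1-t)$.
\item[\textup{(c)}] $t\lambda(t)+\E[\lambda(D);A>t]=1-t$.
\item[\textup{(d)}] $V\le\thr_n\le V+(1-\theta)^n$ for every $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $p_r$ is continuous and at most $(1-t)^r$, which gives the first two claims. If candidate $1$ arrives first among $1,\dots,r$, then none of $2,\dots,r$ makes an offer. Therefore
\begin{equation}\label{eq:plow}
p_r(t)-p_r(s)\ge\frac{(1-t)^r-(1-s)^r}{r}.
\end{equation}
Summing over $r$ gives the third claim. Taking $s=1$ shows that $\lambda(1/e)\ge1$, while $\lambda(1/2)\le1$.

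(b) If $s\ge1-t$, use $\lambda(s)\le(1-s)/s$. Otherwise $\lambda(s)\le1-\ln\frac st\le1-\frac{s-t}{s}\le1-\frac{s-t}{1-t}$.

(c) Call the best candidate other than $1$ who makes an offer the \emph{runner-up}, if there is one. Given her pair $(A,D)$, candidate $r+1$ is the runner-up with probability $p_r(D)$. So for every measurable set $E$,
\begin{equation}\label{eq:runner}
\Pr[\text{there is a runner-up and her pair lies in }E]=\E[\lambda(D);(A,D)\in E].
\end{equation}
The event $A_1>t$ splits into two parts. In the first, there is a runner-up who arrives after $t$. This has probability $\E[\lambda(D);A>t]$. In the second, candidate $1$ is the only one who arrives after $t$ and makes an offer. Splitting by the best candidate $r+1$ to arrive by time $t$, we see that this has probability $\sum_r t\,p_r(t)$.

(d) Let $T$ be the departure time of the runner-up, or $0$ if there is none. Then $T<D_1$. For every $n$, the threshold policy succeeds when $T\le\theta<D_1$. By~\eqref{eq:runner}, this event has probability $\Pr[D>\theta]-\E[\lambda(D);D>\theta]=V$. If the policy succeeds outside this event, then $T>\theta$ and the runner-up is not among the first $n$ candidates. All of these then arrive after $\theta$.
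\end{proof}

\begin{example}\label{ex:classic}
If $D=A$, then $\lambda(t)=\ln(1/t)$ and $\theta=V=1/e$. If $D=\min\{A+w,1\}$ with $1/2\le w\le 1$, then $\lambda(t)=(1-t)/t$ for $t\ge1/2$. So $\theta=1/2$ and $V=\E[2-1/D]=2-w+\ln w$, the sliding-window limit found in~\cite{HK}.
\end{example}

\section{The Exact Loss for Every $n$}\label{sec:loss}

We begin with the instance that attains the bound. Proofs missing from this section are in Appendix~\ref{app}.

\begin{example}[Two batches]\label{ex:tight}
On the original clock, let $A$ be uniform on $[0,\frac15]\cup[\frac45,1]$ and let $D=\min\{A+\frac25,1\}$. On the new clock, the early candidates leave at $1/2$ and the late ones at $1$. Hence $\theta=V=1/2$, and the threshold policy rejects the early offer. So $\thr_n=1/2$, while by~\eqref{eq:beta}
\[
\opt_n=\E\max\{K_{1/2}/n,\ 1-K_{1/2}/n\}=\tfrac12+\beta_n .
\]
Always accepting the first offer succeeds with probability $\frac12+2^{-n}$. Given that there is an early offer, its original time is independent of the size of the batch. So no rule that looks only at the time does better than $\frac12+2^{-n}$, even if it depends on $n$.
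\end{example}

\subsection{Reduction to a single decision}

Define
\[
\psi(s,i)=1-\varphi(s,i+1)=\min\Big\{1,\frac{nR(s,i+1)}{i+1}\Big\},\qquad
\ell(s)=\min\{1,\lambda(s)\}-\E\,\psi(s,B_s).
\]
Then $|\ell|\le1$ and $\ell(1)=0$. By Lemma~\ref{lem:opt},
\begin{equation}\label{eq:gap}
\opt_n-V=\E\,\ell(D).
\end{equation}
Let
\[
S(t)=\E\big(R(t,K_t)-K_t/n\big)^+ .
\]
This measures what is gained by having the option to reject at the fixed time $t$.

\begin{lemma}\label{lem:reduce}
If $D\ge\theta$ almost surely, then $\opt_n-V\le\sup_{\theta\le t\le1}S(t)$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)=\E[\ell(D);A>t]$, a continuous function. For $t\ge\theta$, equations~\eqref{eq:bias} and~\eqref{eq:rec} and Lemma~\ref{lem:lambda}(c) give
\begin{align*}
\E\,R(t,K_t)&=\E[1-\lambda(D)+\ell(D);A>t]=t\lambda(t)+\Lambda(t),\\
\E\big(K_t/n-R(t,K_t)\big)^+&=t\,\E\,\varphi(t,1+B_t)=t\big(1-\lambda(t)+\ell(t)\big).
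\end{align*}
Adding these and subtracting $\E K_t/n=t$, we get $S(t)=t\ell(t)+\Lambda(t)$.

Let $S^*$ be the supremum in the statement, and put $f(t)=(S^*-\Lambda(t))/t$. Then $\ell\le f$ on $[\theta,1]$. Let $s$ maximize $f$ on this interval. By~\eqref{eq:gap},
\[
\opt_n-V=\Lambda(s)+\E[\ell(D);A\le s]\le\Lambda(s)+s f(s)=S^*.\qedhere
\]
\end{proof}

\subsection{A martingale for the value of rejecting}

Fix $s\in(0,1)$ and let $\pi_r=p_r(s)/\lambda(s)$, a probability distribution on $r\ge1$. For $0<u\le s$ and $0\le i\le N$, put
\[
Z_u(i)=\sum_{r=1}^N\pi_r\,\frac{(N-i)_r}{(N)_r\,(1-u)^r},\qquad\text{so that}\qquad
b_u(i)Z_u(i)=\sum_{r=1}^N\pi_r\Pr[\Bin(N-r,u)=i].
\]
The function $Z_u(i)$ is non-increasing in $i$. Since $(N-B_u)_r$ counts the ordered $r$-tuples of distinct points beyond $u$, the process $Z_u(B_u)$ is a bounded martingale on $(0,s]$.

\begin{lemma}\label{lem:Z}
For $0<u\le s$ and $0\le i\le N$:
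\begin{enumerate}
\item[\textup{(a)}] $\psi(s,i)\ge\min\{1,\lambda(s)Z_s(i)\}$ and $\lambda(s)Z_s(i)\le(N-i)/(i+1)$;
\item[\textup{(b)}] $b_u(i)Z_u(i)\ge\min\{b_u(i),b_u(i+1)\}$;
\item[\textup{(c)}] $b_u(i)Z_u(i)\ge\pi_1\bb_u(i)+(1-\pi_1)\min\{\bb_u(i),\bb_u(i+1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reject an offer in state $(s,k)$, where $k=i+1$, and accept the next one. Exactly $r$ future candidates beat the first $k$ with probability $\frac kn\cdot\frac{(N-i)_r}{(N)_r}$. In that case we succeed with probability $p_r(s)/(1-s)^r$. Hence $R(s,k)\ge\frac kn\lambda(s)Z_s(i)$. The best candidate is yet to come with probability $(n-k)/n$, so
\begin{equation}\label{eq:sum}
\sum_{r=1}^N\frac{(N-i)_r}{(N)_r}=\frac{N-i}{i+1}.
\end{equation}
Together with $p_r(s)\le(1-s)^r$, this gives the second claim.

(b) Let $c_r=(N-i)_r/((N)_r(1-u)^r)$ for $0\le r\le N-i$, and $c_r=0$ for larger $r$. By~\eqref{eq:sum},
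\begin{equation}\label{eq:geo}
\sum_{r\ge1}u(1-u)^{r-1}c_r=\frac{b_u(i+1)}{b_u(i)} .
\end{equation}
Let $c$ be the minimum of this number and $1$. We must show that $\sum_r\pi_rc_r\ge c$, and may assume $c>0$. The ratios $c_{r+1}/c_r$ are non-increasing and $c_0=1$. So $c_r\ge c$ holds exactly on an interval $0\le r<r_0$. By~\eqref{eq:p} and $u\le s$, the numbers $v_r=\pi_r/(u(1-u)^{r-1})$ are non-increasing. Therefore
\[
\sum_{r\ge1}\pi_r(c_r-c)\ge v_{r_0}\sum_{r\ge1}u(1-u)^{r-1}(c_r-c)\ge0 .
\]

(c) Separate the term $r=1$. Then apply the proof of (b), with $N-1$ in place of $N$, to the distribution $(\pi_{r+1}/(1-\pi_1))_{r\ge1}$.
\end{proof}

\subsection{Bounding a single decision}\label{sec:single}

In this subsection $n=2j$ is even and $\beta=\beta_n$. Our goal is the following lemma.

\begin{lemma}\label{lem:single}
$S(t)\le\beta$ for all $t\in[\theta,1]$.
\end{lemma}

For $t\ge1/2$ this is immediate. Since $R(t,k)\le1-k/n$, we have $S(t)\le\E(1-2K_t/n)^+\le\beta$ by~\eqref{eq:beta}. So fix $t\in[\theta,1/2)$, and assume $S(t)>0$. Let $m$ be the largest $k$ with $R(t,k)>k/n$. Then $m\le j-1$. Put
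\[
\delta=1-2t,\qquad x=\frac{m+1}n\le\frac12,\qquad G=t\,b_t(m),\qquad Y(s)=\E[\psi(s,B_s);B_t\le m].
\]
By Lemma~\ref{lem:mono}(a), $R(t,k)\ge k/n$ for all $k\le m$. So~\eqref{eq:bias} and~\eqref{eq:rec} give
\begin{align}
S(t)&=(1-t)\sum_{k\le m}b_t(k)Q(t,k)-tF_t(m-1)\label{eq:S1}\\
&=G+\delta F_t(m)-\E[Y(D);A>t].\label{eq:S2}
\end{align}
Since $\lambda(t)\le1$, Lemma~\ref{lem:lambda}(c) gives
\begin{equation}\label{eq:mass}
\E[\lambda(D);A>t]\ge\delta .
\end{equation}
We therefore look for a lower bound on $Y(s)/\lambda(s)$ for $s\in(t,1)$. For such $s$, Lemma~\ref{lem:lambda}(b) shows that $\pi_1=(1-s)/\lambda(s)\ge1-t$. Lemma~\ref{lem:Z}(c) then yields
\begin{equation}\label{eq:env}
b_u(i)Z_u(i)\ge(1-t)\,\bb_u(i)+t\min\{\bb_u(i),\bb_u(i+1)\}.
\end{equation}

Write $H_i(u)=u\,\bb_u(i)$. We use three binomial estimates, proved in Appendix~\ref{app:bin}.

\begin{lemma}\label{lem:bin}
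\begin{enumerate}
\item[\textup{(a)}] For $0<u<1$, $\ u\,b_u(m)\le\beta\exp\big(-(1-2x)-2n(x-u)^2\big)$.
\item[\textup{(b)}] If $n\ge 4$ and $0<u\le\frac12$, then $H_i(u)\le\beta(1+\frac1N)$ and $H_i(u)+H_{i+1}(u)\le2\beta$ for all $i$.
\item[\textup{(c)}] If $n\ge4$ and $0<u\le x$, then $H_{m+1}(u)\le\beta(1-\frac1N)$.
\end{enumerate}
\end{lemma}

The next lemma is the main estimate. Its right side depends neither on $s$ nor on the distribution.

\begin{lemma}\label{lem:Y}
If $n\ge4$ and $x>t$, then for all $s\in(t,1)$,
\[
Y(s)/\lambda(s)\ge F_t(m)+H_m(t)+H_{m+1}(t)-2\beta .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(s)\le1$, $\sigma=\min\{s,1/2\}$ and $a=t/\sigma$.

\emph{Step 1: stopping at $\sigma$.} We claim that, given the process $B$ up to time $\sigma$, the conditional expectation of $W=\min\{1/\lambda,Z_s(B_s)\}$ is at least $\min\{1,Z_\sigma(B_\sigma)\}$. This is clear if $\sigma=s$, so let $\sigma=1/2<s$.

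Let $i_0$ be the least $i$ with $\lambda Z_s(i)\le1$. By Lemma~\ref{lem:Z}(a), $i_0\le j-1$. If $B_\sigma\ge i_0$, then $W=Z_s(B_s)$, and the claim is the martingale property. Otherwise let $\tau>1/2$ be the time at which $B$ reaches $i_0$. If $\tau>s$, then $W=1/\lambda\ge1$. If $\tau\le s$, then the expectation of $W$ given the process up to $\tau$ is $Z_\tau(i_0)$. This is at least $1$ by Lemma~\ref{lem:Z}(b), because $\tau>1/2$ and $i_0\le j-1$ imply $b_\tau(i_0+1)\ge b_\tau(i_0)$. The claim follows.

Let $\omega(i)=\Pr[\Bin(i,a)\le m]=\Pr[B_t\le m\mid B_\sigma=i]$. The claim and Lemma~\ref{lem:Z}(a) give
\[
Y(s)/\lambda\ge\sum_{i=0}^N\omega(i)\min\{b_\sigma(i),\,b_\sigma(i)Z_\sigma(i)\}.
\]

\emph{Step 2: removing $Z$.} Let $\eta(i)=(1-t)\bb_\sigma(i)+t\,\bb_\sigma(i+1)$, and recall that $b_\sigma(i)=(1-\sigma)\bb_\sigma(i)+\sigma\bb_\sigma(i-1)$. If $\bb_\sigma(i+1)\le\bb_\sigma(i)$, then~\eqref{eq:env} gives $b_\sigma(i)Z_\sigma(i)\ge\eta(i)$. Otherwise $\bb_\sigma(i-1)\le\bb_\sigma(i)$ by unimodality, and~\eqref{eq:env} gives $b_\sigma(i)Z_\sigma(i)\ge\bb_\sigma(i)\ge b_\sigma(i)$. In both cases the minimum above is at least $\min\{b_\sigma(i),\eta(i)\}$. Hence
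\begin{equation}\label{eq:two}
Y(s)/\lambda\ge\sum_{i\ge0}\omega(i)\eta(i)-\sum_{i\ge0}\big(\eta(i)-b_\sigma(i)\big)^+ .
\end{equation}

\emph{Step 3: the first sum.} We have $\sum_i\omega(i)\bb_\sigma(i)=\bar F_t(m)=F_t(m)+H_m(t)$. Also, for $i\ge1$, $\omega(i-1)=\omega(i)+\frac{m+1}i\Pr[\Bin(i,a)=m+1]$. Therefore
\[
\sum_{i\ge0}\omega(i)\bb_\sigma(i+1)=\bar F_t(m)-\bb_\sigma(0)+\bb_t(m+1)\,\E\Big[\frac{m+1}{\bar B_\sigma}\Bigm|\bar B_t=m+1\Big].
\]
The conditional mean of $\bar B_\sigma$ is $m+1+(N-m-2)\frac{\sigma-t}{1-t}$. This is at most $(m+1)/a$, because $m+1>nt>(N-1)t$. By Jensen's inequality, the last expectation is at least $a$. Thus
\[
\sum_{i\ge0}\omega(i)\eta(i)\ge F_t(m)+H_m(t)+aH_{m+1}(t)-t\,\bb_\sigma(0).
\]

\emph{Step 4: the second sum.} We have $\eta(i)-b_\sigma(i)=g(i)-g(i-1)$, where $g(i)=H_i(\sigma)+aH_{i+1}(\sigma)$. The sequence $g$ is a convolution of log-concave sequences, so it is unimodal. The second sum in~\eqref{eq:two} therefore equals $\max_ig(i)-g(-1)$, and $g(-1)=t\,\bb_\sigma(0)$. By Lemma~\ref{lem:bin}(b) and~(c),
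\[
g(i)\le2a\beta+(1-a)\beta\big(1+\tfrac1N\big)=2\beta-(1-a)\beta\big(1-\tfrac1N\big)\le2\beta-(1-a)H_{m+1}(t).
\]
Substituting both sums in~\eqref{eq:two} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Suppose first that $x\le t$. By the choice of $m$, $Q(t,m+1)\le x/(1-x)\le t/(1-t)$. By Lemma~\ref{lem:mono}(a), the same bound holds for $Q(t,k)$ with $k\le m$. Then~\eqref{eq:S1} gives $S(t)\le G$, and $G\le\beta$ by Lemma~\ref{lem:bin}(a).

Now let $y=x-t>0$. The case $x=1/2$, $j\le4$, which includes $n=2$, is treated in Appendix~\ref{app:small}. In the other cases, \eqref{eq:S2}, \eqref{eq:mass}, Lemma~\ref{lem:Y} and $Y\ge0$ give
\[
S(t)\le G+\delta\big(2\beta-H_m(t)-H_{m+1}(t)\big).
\]
We have $H_m(t)=G\frac{N-m}{N(1-t)}$ and $H_{m+1}(t)=H_m(t)\frac{(N-m-1)t}{(m+1)(1-t)}$. Hence
\[
\frac{H_m(t)+H_{m+1}(t)}{G}=\frac{1-x}{x}\cdot\frac{t+\delta(m+1)/N}{(1-t)^2}
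\ge\frac{(1-x)(t+\delta x)}{x(1-t)^2}=2-\frac{y\,(1/x+\delta)}{(1-t)^2}.
\]
Since $4(1-2\delta)(1-t)^2=1-3\delta^2-2\delta^3$, we obtain
\[
S(t)\le2\delta\beta+(1-2\delta)\,G\,(1+\gamma y),\qquad\text{where }\ \gamma=\frac{4\delta\,(1/x+\delta)}{1-3\delta^2-2\delta^3}.
\]
From $t\ge1/e$ we get $\delta<0.265$, and so $\gamma\le1.41\,(1/x+0.265)$. It remains to show that $G(1+\gamma y)\le\beta$. By Lemma~\ref{lem:bin}(a), this holds whenever $\gamma y\le1-2x+2ny^2$. There are three cases.

\begin{enumerate}
\item If $x<2/5$, then $x>t\ge1/e$ gives $\gamma<4.3$ and $y<0.033$. So $\gamma y<1/5<1-2x$.
\item If $2/5\le x<1/2$, then $\gamma<4$ and $1-2x\ge2/n$. So $\gamma y\le4y\le2/n+2ny^2\le 1-2x+2ny^2$.
\item If $x=1/2$ and $j\ge5$, we argue directly. Here $y=\delta/2$ and $\beta/G=(1-\delta^2)^{-j}\ge1+5\delta^2+15\delta^4$. So it suffices that $4+2\delta\le(5+15\delta^2)(1-3\delta^2-2\delta^3)$, that is,
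\[
2\delta+10\delta^3+45\delta^4+30\delta^5\le1 .
\]
The left side is increasing in $\delta$, and is below $0.98$ at $\delta=0.265$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lambda}(d) gives $V\le\thr_n$. To bound $\opt_n-V$, replace $D$ by $\max\{D,\theta\}$. This leaves $\lambda$ unchanged on $[\theta,1]$, so it leaves $\theta$ and $V$ unchanged. By Lemma~\ref{lem:mono}(c), it does not decrease $\opt_n$. For even $n$, Lemmas~\ref{lem:reduce} and~\ref{lem:single} now give $\opt_n\le V+\beta_n$. For odd $n\ge3$, use $\opt_n\le\opt_{n-1}$ and $\beta_n=\beta_{n-1}$. For $n=1$, the loss of the threshold policy is $\Pr[D\le\theta]\le\theta\le\beta_1$. Example~\ref{ex:tight} attains the bound for all $n$.
\end{proof}

\section{Case Study: Uniform and Poisson Arrivals}

We now show that the positive part of $\ell$ is concentrated near $\theta$, so that its integral is $O(1/n)$.

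\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By~\eqref{eq:gap} and $\ell(1)=0$, the upper bound follows from $\int_0^1\ell(s)^+\,ds\le19/n$. Fix $s\in(0,1)$, and write $\lambda=\lambda(s)$, $\rho=1-\theta$, $X=K_s/n$ and
\[
\Delta=\frac Xs-\frac{1-X}\rho=\Big(\frac1s+\frac1\rho\Big)\Big(X-s+\frac{s(s-\theta)}{s+\rho}\Big).
\]

Let $s\le\theta$. By Lemma~\ref{lem:lambda}(a), $\lambda\ge1+(\theta-s)/\theta\ge(1-s)/\rho\ge 1$. Lemma~\ref{lem:Z}(a),(b) and~\eqref{eq:bias} give
\[
\ell(s)\le\sum_k\big(b_s(k-1)-\lambda b_s(k)\big)^+=\E\Big(\frac Xs-\lambda\frac{1-X}{1-s}\Big)^+\le\E\,\Delta^+ .
\]

Let $s\ge\theta$, so that $\lambda\le(1-s)/\rho$ by Lemma~\ref{lem:lambda}(b). Let $i_0$ be the least $i$ with $\lambda Z_s(i)\le1$. By Lemma~\ref{lem:Z}(a),
\[
\E\,\psi(s,B_s)\ge F_s(i_0-1)+\lambda\sum_{r=1}^N\pi_r\Pr[\Bin(N-r,s)\ge i_0].
\]
The probabilities in the sum, extended by zero for $r>N$, are non-increasing in $r$. By~\eqref{eq:p}, $\pi$ is stochastically smaller than the geometric distribution $s(1-s)^{r-1}$. So by~\eqref{eq:geo} the sum is at least $\sum_{i\ge i_0}b_s(i+1)=1-F_s(i_0)$. Hence
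\[
\ell(s)\le\lambda F_s(i_0)-F_s(i_0-1)\le\sum_k\big(\lambda b_s(k)-b_s(k-1)\big)^+\le\E(-\Delta)^+ .
\]

In both cases, Hoeffding's inequality $\Pr[\pm(X-s)>z]\le e^{-2nz^2}$ gives
\[
\ell(s)\le\Big(\frac1s+\frac1\rho\Big)\int_{s|s-\theta|/(s+\rho)}^\infty e^{-2nz^2}\,dz .
\]
Note that $\int_0^\infty\int_{\alpha w}^\infty e^{-2nz^2}dz\,dw=1/(4\alpha n)$. On $[\theta,1)$ we have $1/s+1/\rho\le4.31$ and $s/(s+\rho)\ge1/e$, so this interval contributes at most $3/n$. On $[\theta/2,\theta]$ we have $1/s+1/\rho\le7.1$ and $s/(s+\rho)\ge2/9$, so this interval contributes at most $8/n$.

The interval $(0,\theta/2]$ also contributes at most $8/n$, because $\ell(s)=\E\,\varphi(s,1+B_s)$ is non-decreasing on $(0,\theta]$. To see this, let $s<s'$. The description of $R$ as an expected total weight in Lemma~\ref{lem:opt} shows that $R(s,k)\ge\E[R(s',K_{s'})\mid K_s=k]$. Since $K_{s'}\ge k$, Jensen's inequality gives $\varphi(s,k)\le\E[\varphi(s',K_{s'})\mid K_s=k]$. The processes $K$ and $1+B$ have the same transition probabilities, so the monotonicity follows. The three contributions add up to $19/n$.

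If $A$ is uniform and $L$ is independent of $A$, then $A+L$ has a density bounded by $1$, so we can take $M=1$. For $L=0$, Lemma~\ref{lem:lambda}(d) and Example~\ref{ex:classic} give $\thr_n\le1/e+(1-1/e)^n$, while $\opt_n=1/e+(1-1/e)/(2n)+O(n^{-2})$~\cite{GM,GS}. So the order $1/n$ is optimal.
\end{proof}

\begin{corollary}
Let candidates arrive by a Poisson process of rate $\nu$ on $[0,1]$, with i.i.d.\ waiting times independent of the arrivals. The threshold policy loses at most $38/\nu$ in success probability, even against a policy that is told the total number of candidates.
\end{corollary}

\begin{proof}
Given that the total is $n\ge1$, the arrivals are i.i.d.\ uniform, so the loss is at most $19/n\le38/(n+1)$. There is no loss if $n=0$. For a Poisson variable $n$ with mean $\nu$, $\E[1/(n+1)]\le1/\nu$.
\end{proof}

\section{Future directions}

We did not optimize the constant $19$ in Theorem~\ref{thm:smooth}. \emph{Which waiting distribution is worst for uniform arrivals, and what is its loss?}

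In Example~\ref{ex:tight}, a policy that looks at the number of arrivals and ignores the time is optimal. \emph{How much can the best single threshold on $K_t$ lose in the worst case?}

\begin{thebibliography}{9}

\bibitem{Bruss84} F.~T. Bruss. A unified approach to a class of best choice problems with an unknown number of options. \emph{Annals of Probability}, 12:882--889, 1984.

\bibitem{Bruss00} F.~T. Bruss. Sum the odds to one and stop. \emph{Annals of Probability}, 28:1384--1391, 2000.

\bibitem{BJS} N.~Buchbinder, K.~Jain and M.~Singh. Secretary problems via linear programming. \emph{Mathematics of Operations Research}, 39:190--206, 2014.

\bibitem{GiS} J.~Gianini and S.~M. Samuels. The infinite secretary problem. \emph{Annals of Probability}, 4:418--432, 1976.

\bibitem{GM} J.~P. Gilbert and F.~Mosteller. Recognizing the maximum of a sequence. \emph{Journal of the American Statistical Association}, 61:35--73, 1966.

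\bibitem{GS} J.~M. Grau Ribas and R.~S\'anchez Gal\'an. Second-order threshold and value asymptotics in multiple-stopping secretary problems. arXiv:2611.19541, 2026.

\bibitem{HK} S.-Y. Ho and A.~Krishnan. A secretary problem with a sliding window for recalling applicants. arXiv:1508.07931, 2015.

\bibitem{HY} S.-R. Hsiau and J.-R. Yang. A natural variation of the standard secretary problem. \emph{Statistica Sinica}, 10:639--646, 2000.

\bibitem{KPV} T.~Kesselheim, A.~Psomas and S.~Vardi. How to hire secretaries with stochastic departures. arXiv:1909.08660, 2019. Journal version: On hiring secretaries with stochastic departures, \emph{Operations Research}, 2024, doi:10.1287/opre.2023.2476.

\end{thebibliography}

\appendix

\section{Proofs missing from Section~\ref{sec:loss}}\label{app}

We keep the notation of Section~\ref{sec:single}.

\subsection{Binomial estimates}\label{app:bin}

\begin{proof}[Proof of Lemma~\ref{lem:bin}]
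(a) For $1\le k\le j$, let
\[
\Gamma_k=\frac kn\,b_{k/n}(k-1)=\binom nk\frac{k^{k+1}(n-k)^{n-k}}{n^{n+1}},
\]
so that $\Gamma_j=\beta$. Let $k<j$ and $k'=n-k-1>k$. Since $(1+1/k)^{k+1/2}$ decreases in $k$,
\[
\frac{\Gamma_{k+1}}{\Gamma_k}=\frac{(1+1/k)^{k+1}}{(1+1/k')^{k'}}\ge\sqrt{(1+1/k)(1+1/k')} .
\]
Thus $\Gamma_k\sqrt{(n-k)/k}$ is non-decreasing for $k\le j$. It follows that
\[
x\,b_x(m)=\Gamma_{m+1}\le\beta\sqrt{x/(1-x)}\le\beta e^{-(1-2x)} .
\]
Finally, by Pinsker's inequality,
\[
\frac{u\,b_u(m)}{x\,b_x(m)}=\Big(\frac ux\Big)^{nx}\Big(\frac{1-u}{1-x}\Big)^{n(1-x)}\le e^{-2n(x-u)^2}.
\]

(b) We have $H_i'(u)=(i+1)(\bb_u(i)-\bb_u(i+1))$. This is non-negative when $i$ maximizes $H_i(u)$. So $\max_iH_i(u)$ is non-decreasing in $u$. At $u=1/2$ it equals $\frac12\bb_{1/2}(j-1)=\beta(1+1/N)$. Similarly,
\[
(H_i+H_{i+1})'(u)=(i+1)\big(\bb_u(i)-\bb_u(i+2)\big)+\big(\bb_u(i+1)-\bb_u(i+2)\big).
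\]
If $i$ maximizes $H_i(u)+H_{i+1}(u)$, then $\bb_u(i)\ge\bb_u(i+2)$, and so $\bb_u(i+1)\ge\bb_u(i+2)$ by unimodality. Hence this maximum is also non-decreasing in $u$. At $u=1/2$ it equals $\max_ib_{1/2}(i+1)=2\beta$.

(c) The function $H_{m+1}$ increases up to $(m+2)/N>x$. Therefore
\[
H_{m+1}(u)\le H_{m+1}(x)=x\,b_x(m)\Big(1-\frac{x}{N(1-x)}\Big).
\]
For $x=1/2$ this equals $\beta(1-1/N)$. Otherwise $1-2x\ge2/n$. By (a), it is then at most $\beta e^{-2/n}\le\beta\frac n{n+2}\le\beta(1-1/N)$, where the last step uses $n\ge4$.
\end{proof}

\subsection{Few candidates}\label{app:small}

We finish the proof of Lemma~\ref{lem:single} by treating $m=j-1$ and $j\le4$. Let $s\in(t,1)$, and write $q=1-s$ and $v=t(1-t)=(1-\delta^2)/4$.

If $j=1$, then $\psi(s,0)=1$ by Lemma~\ref{lem:Z}(a). So $Y(s)\ge q\ge(1-t)\lambda(s)=F_t(0)\lambda(s)$. By~\eqref{eq:S2} and~\eqref{eq:mass}, $S(t)\le G\le\beta$.

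Now let $j\in\{2,3,4\}$. By~\eqref{eq:plow}, $p_r(s)\ge q^r/r$. Hence $\lambda(s)Z_s(j-2)$ is at least $1$, $\frac45+\frac3{10}$ and $\frac57+\frac5{21}+\frac2{21}$, respectively, and all three numbers are at least $1$. By Lemma~\ref{lem:Z}(a), $\psi(s,i)=1$ for $i\le j-2$, and $\psi(s,i)\ge\lambda(s)Z_s(i)$ for $i\ge j-1$. Therefore
\[
Y(s)/\lambda(s)\ge F_s(j-2)/\lambda(s)+\E[Z_s(B_s);\,B_t\le j-1\le B_s].
\]
Stop the martingale at the first $u\ge t$ with $B_u=j-1$. The $(j-1)$-st smallest of the $N$ points has density $\frac{j-1}u b_u(j-1)$. So Lemma~\ref{lem:lambda}(b) and~\eqref{eq:env} give $Y(s)\ge\lambda(s)c(s)$, where
\begin{align*}
c(s)&=\frac{1-t}{1-s}F_s(j-2)+h(t)+\int_t^s\frac{j-1}u\,h(u)\,du,\\
h(u)&=(1-t)\,\bb_u(j-1)+t\min\{\bb_u(j-1),\bb_u(j)\}.
\end{align*}
Since $t<1/2$, the minimum in $h(t)$ is $\bb_t(j)$. Hence
\begin{equation}\label{eq:ct}
F_t(j-1)-c(t)=t\big(\bb_t(j-2)-\bb_t(j)\big)=\binom{2j-2}{j}\,t\,v^{j-2}\,\delta .
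\end{equation}
Differentiating $c$ gives
\[
c'(s)=\begin{cases}
t\min\{2q,\,s\}, & j=2,\\
(1-t)\,q^2(1-4s)+t\min\{12sq^2,\,8s^2q\}, & j=3,\\
(1-t)\,q^3(1+5s-30s^2)+t\min\{60s^2q^3,\,45s^3q^2\}, & j=4.
\end{cases}
\]

We claim that $c'\ge0$ on $(t,1)$ and $c'\ge\kappa$ on $(t,1-t)$, where $\kappa=t^2$, $0.8t^3$ and $0$ for $j=2,3,4$. For $j=2$ this is clear. For $j=3,4$ we use $s>t>4/11$. It makes the first term negative, and it gives $1-t\le7t/4$.

\begin{itemize}
\item For $j=3$ we get $c'(s)\ge tq^2\big(\min\{12s,8s^2/q\}-7s+\frac74\big)$. The function $8s^2/q-7s$ equals $-68/77$ at $4/11$ and increases from there. So $c'(s)\ge0.8\,tq^2$, and $q\ge t$ on $(t,1-t)$.
\item For $j=4$ we get $c'(s)\ge tq^2\big(\min\{60s^2q,45s^3\}-\frac74q(30s^2-5s-1)\big)$. With the first entry of the minimum, the bracket is clearly positive. With the second, it equals $\frac14(390s^3-245s^2+28s+7)$. This cubic and its derivative are positive at $4/11$, and it is convex from there on.
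\end{itemize}

Since $c$ is non-decreasing and $D\ge A$, we have $Y(D)\ge\lambda(D)c(A)$ when $A>t$. This is trivial if $D=1$, as $\lambda(1)=0$. The function $u\mapsto\E[\lambda(D)\mid A=u]$ takes values in $[0,1]$ on $(t,1)$, and its integral is at least $\delta$ by~\eqref{eq:mass}. As $c$ is non-negative and non-decreasing, it follows that
\[
\E[Y(D);A>t]\ge\int_t^{t+\delta}c(u)\,du\ge\delta\,c(t)+\kappa\delta^2/2 .
\]
Combining this with~\eqref{eq:S2} and~\eqref{eq:ct}, we have
\[
\frac{S(t)-G}{\delta^2}\le\binom{2j-2}{j}t\,v^{j-2}-\frac\kappa2,
\qquad
\frac{\beta-G}{\delta^2}=\binom{2j-1}{j}\frac{4^{-j}-v^j}{\delta^2}\ge\frac j4\binom{2j-1}{j}v^{j-1}.
\]
We compare the two expressions.

\begin{itemize}
\item For $j=2$, we have $t-t^2/2=\frac38-\frac\delta4-\frac{\delta^2}8\le\frac38-\frac{3\delta^2}{16}=(\beta-G)/\delta^2$.
\item For $j=3$, we need $4tv-0.4t^3\le7.5v^2$, that is, $(1-t)(7.5t-3.5)\le0.4t$. This holds because $7.5t-3.5\le t/2$ and $1-t\le0.8$.
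\item For $j=4$, we need $15tv^2\le35v^3$. This holds because $1-t\ge1/2$.
\end{itemize}
In each case $S(t)\le\beta$, which completes the proof of Lemma~\ref{lem:single}.\qed

\end{document}
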